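\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Fact}[Prop]{Fact}
\newtheorem{Conj}[Prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title[Polynomial Wolff Axioms via Arithmetic Progressions]{A Short Proof of the Polynomial Wolff Axioms for $\delta$-Separated $\delta$-Tubes via Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Binyamini and Salant that $\delta$-separated $\delta$-tubes satisfy the polynomial Wolff axioms, in its full o-minimal form and with polynomial constants in the \#o-minimal case. We deduce it from one inequality: the common differences of the $(n+1)$-term arithmetic progressions in a definable set $S\subseteq\R^n$ occupy at most a constant times the volume of $S$. The proof needs no normalization of the tubes, no slicing and no sharp cell decomposition. For semialgebraic sets of complexity $E$, a variant using only calculus and B\'ezout's theorem gives a constant of order $E^{2n}$.
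\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

In \cite{BS}, Binyamini and Salant settle a conjecture of Guth and Zahl \cite{GZ} on the number of tubes that can concentrate in a semialgebraic set. By a \emph{$\delta$-tube} we mean the $\delta$-neighborhood of a unit segment in $\R^n$. A collection of tubes is \emph{$\delta$-separated} if their axes make pairwise angles of at least $\delta$. A semialgebraic set has \emph{complexity} at most $E\geq1$ if it is described by the signs of polynomials whose degrees add up to at most $E$. We write $|X|$ for Lebesgue measure.

\begin{Conj}[Guth--Zahl]\label{conj}
If $0<\delta\leq\lambda\leq1$, then every $\delta$-separated collection $\T$ of $\delta$-tubes and every semialgebraic $S\subseteq\R^n$ of complexity at most $E$ satisfy
\[
  \#\{T\in\T:|T\cap S|\geq\lambda|T|\}\leq\const_{n,E}\cdot|S|\,\lambda^{-n}\delta^{1-n}.
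\]
\end{Conj}

Katz and Rogers \cite{KR} obtained this bound with an extra factor $\const_{n,E,\varepsilon}\,\delta^{-\varepsilon}$, using the Yomdin--Gromov algebraic lemma. Their method was extended and applied to the Kakeya problem in \cite{HRZ,Zahl}. Binyamini and Salant simplified it, removed the loss, and proved the following more general statement. The purpose of this paper is to give it a simpler proof.

\begin{Thm}[Main theorem, {\cite[Theorem 1]{BS}}]\label{main}
For every set $S\subseteq\R^n$ definable in an o-minimal structure there is a constant $C(S)>0$ with the following property. If $0<\lambda,\delta\leq1$, and $\T$ is a $\delta$-separated collection of $\delta$-tubes with $|T\cap S|\geq\lambda|T|$ for all $T\in\T$, then
\[
  |S|\geq\frac1{C(S)}\,\#\T\cdot\lambda^n\cdot\delta^{n-1}.
\]
For $S$ of format $F$ and degree $E$ in a \#o-minimal structure, one may take $C(S)=\poly_F(E)$.
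\end{Thm}

The proof is complete at the end of \S\ref{sec:main}. In \S\ref{sec:semialg} we add a variant for semialgebraic sets. It proves Conjecture~\ref{conj} without o-minimality or quantifier elimination, and it makes the polynomial explicit.

\begin{Thm}\label{explicit}
For semialgebraic $S$ of complexity at most $E$, Theorem~\ref{main} holds with $C(S)=\const_n\cdot E^{2n}$.
\end{Thm}

\subsection{Overview}

Let $D(S)\subseteq\R^n$ be the set of common differences of the $(n+1)$-term arithmetic progressions in $S$. Each tube contributes to $D(S)$ a sector of radius about $\lambda$ and angle about $\delta$, and these sectors are disjoint. So it is enough to bound $|D(S)|$ by a multiple of $|S|$. To do this, choose a progression for each difference $v$, and regard its terms as $n+1$ maps from $D(S)$ to $S$. By Lagrange interpolation, the absolute values of their Jacobians add up to at least $1$, and the area formula gives the bound.

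This is simpler than \cite{BS} in two ways.

First, the geometric reductions disappear. The proofs in \cite{KR,BS} view segments as graphs over a common interval of one axis. To reach that position, \cite{BS} rotates and pigeonholes the tubes, replaces them by sheared tubes, thins them out again, and cuts $S$ into slabs of thickness about $\lambda$. Each slab is then estimated by integrating over its slices. The set $D(S)$ records direction and length together and forgets position, so none of these steps is needed. In particular, neither $\lambda$ nor $\delta$ appears in our main estimate.

Second, less o-minimal theory is used. The polynomial bound in \cite{BS} relies on passing to a filtration with sharp cell decomposition, on sharp definable choice, and on a sharp $C^k$ cell decomposition from which a large cell is selected. We never count cells. Smoothness enters only through the classical fact that definable maps are $C^1$ almost everywhere. The only things we count are the components of subsets of the line, and their number is bounded by the axioms.

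Several ideas come from earlier work. Selecting one segment per direction, and exploiting that the resulting Jacobian is a polynomial along the segment, is due to Katz and Rogers \cite[\S3]{KR}. The lexicographic selection is also theirs \cite[Lemma 2.2]{KR}. Applying the area formula directly to the definable selection is due to Binyamini and Salant \cite[\S4]{BS}, and Proposition~\ref{sector} is a coordinate-free form of their argument in \cite[\S5]{BS}. The use of progressions in the Kakeya problem goes back to Bourgain \cite{Bourgain}. Our bound on $|D(S)|$ is a definable analogue of the arithmetic Kakeya conjecture of Katz and Tao, in the form given by Green and Ruzsa \cite{GR}. For convex $S$ we have $D(S)=\frac1n(S-S)$, and the bound is the Rogers--Shephard inequality \cite{RS} up to the constant. No result of these papers is assumed below.

\subsection{AI Disclosure}

This paper, including its proofs, was written by an AI system.

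\section{Preliminaries}

\subsection{Asymptotic growth}

The symbol $\const_a$ stands for a positive constant depending only on $a$. The symbol $\poly_a(E)$ stands for a polynomial in $E$ depending only on $a$ and on the \#o-minimal structure at hand. Both may change from one occurrence to the next.

\subsection{O-minimality and \#o-minimality}

Our structures are expansions of the real field. The basic references are \cite{vdD} and, for format and degree, \cite{BNZ}. Fix a definable set $S\subseteq\R^n$. An \emph{$S$-formula} is a first-order formula built from polynomial equalities and inequalities and the predicate $x\in S$. We need two standard facts.

\begin{Fact}[Finiteness on the line]\label{finite}
Let $\varphi(t,p)$ be an $S$-formula, where $t$ is a single variable and $p$ is a tuple of parameters. There is an $N$ such that, for every value of $p$, the set $\{t\in\R:\varphi(t,p)\}$ is a union of at most $N$ intervals (points included). For $S$ of format $F$ and degree $E$ in a \#o-minimal structure, one may take $N=\poly_{F,\varphi}(E)$.
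\end{Fact}

The first assertion is \cite[Chapter 3, (3.6)]{vdD}. The second restates the axioms of \#o-minimality. Fixing a parameter is a condition of degree one, so the set has format $\const_{F,\varphi}$ and degree $\poly_{F,\varphi}(E)$ by \cite[\S1.6]{BNZ}, and axiom (\#1) of \cite[\S1.3]{BNZ} bounds its number of components. Our formulas will depend only on $n$. Since $n\leq F$ by axiom (\#2), we will always have $N=\poly_F(E)$.

\begin{Fact}[Smoothness almost everywhere]\label{smooth}
Let $A\subseteq\R^n$ and $f:A\to\R^m$ be definable. Then $f$ is $C^1$ on a set $U\subseteq A$, open in $\R^n$, with $|A\setminus U|=0$.
\end{Fact}

For $U$ one takes the union of the open cells in \cite[Chapter 7, (3.2)]{vdD}. No bound on the complexity of $U$ will be needed. In particular, definable sets are measurable, and those with empty interior are null. Applied to $\overline S\setminus S$, this gives $|\overline S|=|S|$.

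\subsection{Notation and definitions}

\begin{Def}[Common differences]
For $S\subseteq\R^n$, let
\[
  D(S):=\{v\in\R^n:\ x,\,x+v,\,\dots,\,x+nv\in S\text{ for some }x\in\R^n\}.
\]
\end{Def}

\begin{Def}[Sector]
For each $\delta$-tube $T$, fix a unit vector $e_T$ along its axis. For $\rho>0$, let
\[
  \Sigma_T(\rho):=\{ru:\ 0<r<\rho,\ \|u\|=1,\ \angle(u,e_T)<\delta/2\}.
\]
\end{Def}

Let $U\subseteq\R^m$ be open and let $g:U\to\R^m$ be $C^1$, with differential $g'$. A point of $U$ is \emph{regular} if $\det g'\neq0$ there. If each fiber of $g$ contains at most $M$ regular points, then
\begin{equation}\label{area}
  |g(U)|\leq\int_U|\det g'|\leq M\,|g(U)|.
\end{equation}
This is the area formula $\int_A|\det g'|=\int\#(A\cap g^{-1}(y))\,dy$ \cite[3.2.3]{Federer}, applied first with $A=U$ and then with $A$ the set of regular points.

Finally, let $q(t)$ be a polynomial of degree at most $n$, and let $c$ be its coefficient of $t^n$. Lagrange interpolation at $0,1,\dots,n$ gives
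\begin{equation}\label{lagrange}
  |c|=\left|\sum_{k=0}^n\frac{(-1)^{n-k}}{k!\,(n-k)!}\,q(k)\right|\leq\sum_{k=0}^n|q(k)|.
\end{equation}

\section{Auxiliary Propositions}

Theorem~\ref{main} follows by comparing an upper bound and a lower bound for $D(S)$.

\begin{Prop}\label{upper}
For every definable $S\subseteq\R^n$ there is a constant $M$ such that
\[
  |D(S)|\leq M\,|S|.
\]
For $S$ of format $F$ and degree $E$ in a \#o-minimal structure, one may take $M=\poly_F(E)$.
\end{Prop}

\begin{Prop}\label{sector}
Let $S\subseteq\R^n$ be a measurable set that meets every line in a union of at most $N$ intervals. Let $0<\lambda,\delta\leq1$, and let $T$ be a $\delta$-tube with $|T\cap S|\geq\lambda|T|$. Then
\[
  \Sigma_T(\rho)\subseteq D(S),\qquad\text{where }\rho:=\frac{\lambda}{n2^nN}.
\]
\end{Prop}

\begin{Rem}
Proposition~\ref{upper} would be false with $n$ terms in place of $n+1$. The union of the coordinate hyperplanes is null, but for every $v$ it contains $x,x+v,\dots,x+(n-1)v$, where $x_i=-(i-1)v_i$.
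\end{Rem}

\section{Proof of Proposition~\ref{upper}}

\begin{proof}
Let $K:=\overline S\cap[-R,R]^n$, so that $|K|\leq|S|$. As $R\to\infty$, the sets $D(K)$ increase and their union contains $D(S)$. It therefore suffices to prove $|D(K)|\leq M|K|$ with $M$ independent of $R$.

For $v\in D(K)$, the set $\{x:x,x+v,\dots,x+nv\in K\}$ is compact and nonempty. Let $f(v)$ be its lexicographically least point. The terms of the chosen progression give definable maps
\[
  g_k:D(K)\to K,\qquad g_k(v):=f(v)+kv,\qquad k=0,\dots,n.
\]
By Fact~\ref{smooth}, $f$ is $C^1$ on an open set $U\subseteq D(K)$ with $|U|=|D(K)|$. For $v\in U$, the polynomial $t\mapsto\det(f'(v)+tI)$ is monic of degree $n$. Hence \eqref{lagrange} gives
\begin{equation}\label{jacobians}
  1\leq\sum_{k=0}^n|\det g_k'(v)|.
\end{equation}

Let $Z$ be the set of isolated points of a fiber $g_k^{-1}(y)$. By the inverse function theorem, $Z$ contains every regular point of $g_k|_U$ in that fiber. Closures, lexicographic minima and isolated points all have first-order definitions. So the projection of $Z$ to each coordinate axis is given by an $S$-formula that depends only on $n$, with parameters $R,k,y$. By Fact~\ref{finite}, each projection is a union of at most $N$ intervals, with $N$ independent of $R,k,y$. These intervals are points, because $Z$ is discrete and hence countable. Thus $\#Z\leq N^n$.

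Integrating \eqref{jacobians} over $U$ and applying \eqref{area}, we get
\[
  |D(K)|=|U|\leq\sum_{k=0}^n\int_U|\det g_k'|\leq(n+1)N^n\,|K|.
\]
So we may take $M=(n+1)N^n$, which is $\poly_F(E)$ in the \#o-minimal case.
\end{proof}

\section{Proof of Proposition~\ref{sector}}

\begin{proof}
Let $u$ be a unit vector with $\angle(u,e_T)<\delta/2$, and project orthogonally onto $u^\perp$. The central segment of $T$ projects to a segment of length less than $\delta$, so $T$ projects into an $(n-1)$-dimensional ball $B$ of radius $2\delta$. Since $T$ contains a cylinder of radius $\delta$ and height $1$,
\[
  |T\cap S|\geq\lambda|T|>2^{-n}\lambda\,|B|_{\R^{n-1}}.
\]
By Fubini's theorem, some line parallel to $u$ meets $S$ in a set of length at least $2^{-n}\lambda$. One of the intervals making up this set has length at least $2^{-n}\lambda/N=n\rho$. For every $0<r<\rho$, that interval contains an $(n+1)$-term progression with difference $ru$.
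\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\begin{proof}
Fact~\ref{finite}, applied to the formula $x+tu\in S$ with parameters $x,u$, gives an $N\geq1$ such that $S$ meets every line in at most $N$ intervals. By Proposition~\ref{sector}, $D(S)$ contains $\Sigma_T(\rho)$ for every $T\in\T$. These sectors are pairwise disjoint because $\T$ is $\delta$-separated, and each has volume at least $\rho^n\delta^{n-1}/\const_n$. Therefore
\begin{equation}\label{lower}
  \#\T\cdot\lambda^n\cdot\delta^{n-1}\leq\const_n\,N^n\,|D(S)|.
\end{equation}
By Proposition~\ref{upper}, the theorem holds with $C(S)=\const_nN^nM$. In the \#o-minimal case $N$ and $M$ are both $\poly_F(E)$, and hence so is $C(S)$.
\end{proof}

\section{Proof of Theorem~\ref{explicit}}\label{sec:semialg}

This section is not needed for Theorem~\ref{main}, and it uses neither Fact~\ref{finite} nor Fact~\ref{smooth}. We choose the progression as a critical point, in the manner of Milnor \cite{Milnor}, after a linear tilt as in Alexandrov's maximum principle. We use B\'ezout's theorem in the following form: a system of $m$ real polynomial equations in $m$ unknowns, of degrees $d_1,\dots,d_m$, has at most $d_1\cdots d_m$ solutions with nonzero Jacobian determinant \cite[\S11.5]{BCR}.

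\begin{proof}
Let $P_1,\dots,P_s$ be the nonzero polynomials describing $S$, and choose $R$ so that all the tubes lie in the ball $\|x\|<R$. Put
\[
  P:=(R^2-\|x\|^2)P_1\cdots P_s,\qquad V:=\{x\in S:\|x\|<R,\ P(x)\neq0\},
\]
and let $d:=\deg P\leq E+2$. The set $V$ is a bounded union of connected components of $\{P\neq0\}$. So $V$ is open, $P$ vanishes on its boundary, and every line meets $V$ in at most $d$ intervals. Also $|T\cap V|=|T\cap S|$ for all $T\in\T$. Thus \eqref{lower} holds for $V$ with $N=d$, and it remains to show that $|D(V)|\leq\const_n\,d^n|V|$.

On the open set $X:=\{(x,v):x,x+v,\dots,x+nv\in V\}\subseteq\R^{2n}$, define
\[
  Q(x,v):=\prod_{k=0}^nP(x+kv),\qquad G:=\frac{\nabla_xQ}{Q}.
\]
Let $v\in D(V)$ and $a\in\R^n$. The function $x\mapsto|Q(x,v)|e^{-a\cdot x}$ is positive on the nonempty bounded open set $\{x:(x,v)\in X\}$ and vanishes on its boundary. It therefore has an interior maximum, and there $G(x,v)=a$. Put $J:=(0,1)^n$ and $W:=G^{-1}(J)$, and consider the maps from $W$ to $\R^{2n}$ given by
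\[
  \Psi(x,v):=(G(x,v),\,v),\qquad\Phi_t(x,v):=(G(x,v),\,x+tv).
\]
We have just shown that $\Psi(W)=J\times D(V)$. By the definition of $X$, we also have $\Phi_k(W)\subseteq J\times V$ for $k=0,\dots,n$.

The determinant $\det\Phi_t'=\det(t\,\partial_xG-\partial_vG)$ is a polynomial in $t$ of degree at most $n$, and its coefficient of $t^n$ is $\det\partial_xG=\det\Psi'$. Since $Q\neq0$ on $W$, a regular point in $\Phi_k^{-1}(a,y)$ is a solution with nonzero Jacobian determinant of the system
\[
  \nabla_xQ-Qa=0,\qquad x+kv-y=0.
\]
By B\'ezout's theorem there are at most $((n+1)d)^n$ such points. Now \eqref{area} and \eqref{lagrange} give
\[
  |D(V)|\leq\int_W|\det\Psi'|\leq\sum_{k=0}^n\int_W|\det\Phi_k'|\leq(n+1)^{n+1}d^n\,|V|.\qedhere
\]
\end{proof}

\end{document}
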